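\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\BUF}{\ensuremath{\mathrm{BUF}_\infty}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A $c$-Approximation for Ultrametric Embedding\\ with Exponent $1+1/c^2$, and Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best ultrametric fit problem asks for an ultrametric that dominates the distances between $n$ Euclidean points and has the least distortion. Bathie and Lagarde (2025) gave a $c$-approximation in time $\Ot(n^{1+1/c})$.

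For every $c>1$, we lower the exponent to any constant above $1+1/c^2$. We go strictly below $1+1/c^2$ whenever this number exceeds $2\omega/3$, where $\omega$ is the exponent of matrix multiplication. For this we give an algorithm for offline near neighbor search that, in the corresponding range, is polynomially faster than optimal data-dependent hashing on worst-case inputs. For $c=1+\epsilon$ we also obtain the exponent $2-\tilde\Omega(\epsilon^{1/3})$.

Two converses accompany these bounds. Beating $1+1/c^2$ for any $c$ requires beating Dubiner's exponent for the light bulb problem at the matching correlation. An exponent that stays bounded away from $2$ as $c\to1$ is achievable if and only if the Orthogonal Vectors conjecture is false.
\end{abstract}

\section{Introduction}\label{sec:intro}

A hierarchical clustering describes a data set at all scales at once. Its metric counterpart is an \emph{ultrametric}: the points are the leaves of a rooted tree, and the distance between two of them is the height at which they are merged. The usual linkage heuristics build such a tree in quadratic time, and they do not aim at preserving the original distances.

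The \emph{best ultrametric fit} problem (\BUF) makes this aim explicit. Given $n$ points $X\subset\R^d$, it asks for an ultrametric $\Delta$ with $\|x-y\|\le\Delta(x,y)\le D\|x-y\|$ for all $x,y\in X$, with $D$ as small as possible. Farach, Kannan and Warnow~\cite{FKW95} solved it exactly with a quadratic number of distance computations.

Subquadratic approximations began with Cohen-Addad, Karthik and Lagarde~\cite{CKL20} and were improved by Cohen-Addad, de Joannis de Verclos and Lagarde~\cite{CDL21}. Bathie and Lagarde~\cite{BL25} were the first to reach every factor $c>1$. They obtain a $\gamma\alpha$-approximation in time $\Ot(n^{1+1/\gamma^2}+n^{1+1/\alpha^2})$, hence a $c$-approximation in time $\Ot(n^{1+1/c})$, up to a logarithm of the spread of $X$. For $c>\sqrt2$, their spanning tree can also be combined with the cut weights of~\cite{CDL21}, which gives exponents arbitrarily close to $1+2/c^2$.

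\subsection{Our contribution}

We study \textbf{how the best exponent for \BUF{} depends on the approximation factor}. Our main result improves the bounds above for every $c$, and has no dependence on the spread. Here $\omega$ is the exponent of matrix multiplication.

\begin{theorem}\label{thm:main}
Fix $c>1$. A $c$-approximation of \BUF{} can be computed with high probability in time and space $\Ot(nd+n^\theta)$:
\begin{enumerate}
\item[(a)] for every $\theta>1+1/c^2$;
\item[(b)] for some $\theta<1+1/c^2$, provided that $1+1/c^2>2\omega/3$;
\item[(c)] for $\theta=2-\Omega(\epsilon^{1/3}/\log(1/\epsilon))$, if $c=1+\epsilon$ with $\epsilon\le1/2$.
\end{enumerate}
\end{theorem}

With $\omega<2.3714$~\cite{ADVXXZ25}, part (b) covers all $c\le1.31$. With the recently announced bound $\omega\le9/4$~\cite{OAI26}, it covers all $c<\sqrt2$. The proof has two components.

\begin{itemize}
\item A reduction from \BUF{} to offline $\gamma$-approximate near neighbor search. It costs polylogarithmic factors in time and gives any approximation factor above $\sqrt{2\gamma^2-1}$ (Theorem~\ref{thm:reduction}).
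\item An offline near neighbor algorithm whose exponent is strictly smaller than the exponent $1+1/(2\gamma^2-1)$ of optimal data-dependent hashing, whenever the latter exceeds $2\omega/3$ (Theorem~\ref{thm:nn}). It makes no assumption on the input.
\end{itemize}

Parts (a) and (c) already follow from the reduction and known search algorithms~\cite{AR15,ACW16}. Part (b) needs the second component.

\subsection{Lower bounds}

The number $1+1/c^2$ is tied to the \emph{light bulb problem}~\cite{LV88}, in which one pair with correlation $s$ is hidden among $n$ random vectors. Dubiner~\cite{Dub10} solves it with exponent $2/(1+s)$, and Karppa, Kaski and Kohonen~\cite{KKK18} with exponent $2\omega/3$. At $s=(c^2-1)/(c^2+1)$, Dubiner's exponent equals $1+1/c^2$.

\begin{theorem}\label{thm:lb}
Suppose that a $c$-approximation of \BUF{} can be computed with high probability in time $n^\theta\poly(d,\log n)$. Then, for every $s\in\bigl(\frac{c^2-1}{c^2+1},1\bigr)$, the light bulb problem with correlation $s$ can be solved in time $\Ot(n^\theta)$.
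\end{theorem}

So any $\theta<1+1/c^2$ beats Dubiner's exponent for $s$ slightly above $(c^2-1)/(c^2+1)$. We know of no algorithm that beats it when $2/(1+s)\le2\omega/3$. Theorem~\ref{thm:main} therefore goes below $1+1/c^2$ in exactly the range where we know how to do so for the light bulb problem.

Near $c=1$ we obtain an equivalence. The Orthogonal Vectors (OV) conjecture says that there is no $\delta>0$ such that, for every constant $C$, an orthogonal pair among $n$ vectors of $\{0,1\}^{C\log n}$ can be detected in randomized time $O(n^{2-\delta})$.

\begin{theorem}\label{thm:ov}
The OV conjecture is false if and only if there is a $\delta>0$ such that, for every $\epsilon>0$, a $(1+\epsilon)$-approximation of \BUF{} can be computed with high probability in time $\Ot(nd+n^{2-\delta})$.
\end{theorem}

We do not determine the optimal exponent unconditionally. The gain in Theorem~\ref{thm:main}(b) is small and we have not optimized it, and we make no claim about practical performance.

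\subsection{Related work}

The exponent $1/(2\gamma^2-1)$ for near neighbor queries is due to Andoni and Razenshteyn~\cite{AR15}. It is optimal for hashing-based methods, in a sense made precise in~\cite{ALRW17}. Section~\ref{sec:recenter} is an offline version of their decomposition into dense caps and a pseudorandom remainder. Our Gaussian filters and their products come from~\cite{BDGL16,ALRW17}.

Goel, Indyk and Varadarajan~\cite{GIV01} reduced farthest neighbors to nearest neighbors by reflecting through the center of an enclosing ball, and Lemma~\ref{lem:diam} uses their idea. Hajiaghayi and Monemizadeh~\cite{HM26} recently obtained the exponent $2/\alpha^2$ for an $\alpha$-approximate diameter with $\alpha<\sqrt2$. The exponent in Theorem~\ref{thm:main}(a) is the one obtained by balancing their bound against that of~\cite{AR15}.

G.~Valiant~\cite{Val15} introduced fast matrix multiplication into correlation search, and Lemma~\ref{lem:test} is a form of the algorithm of~\cite{KKK18}. Alman, Chan and Williams~\cite{ACW16} obtained the exponent $2-\tilde\Omega(\epsilon^{1/3})$ for offline $(1+\epsilon)$-approximate nearest neighbors. They narrow the range of distances by sampling before applying a polynomial, and our filters play a similar role. Their later improvement of the logarithmic factor~\cite{ACW20} also carries over to part (c). Alman and Zhang~\cite{AZ23} combine hashing with tensors for the random light bulb problem.

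The lower bounds of~\cite{CKL20} concern the estimation of the optimal distortion, either in $\ell_\infty$ or, against almost linear time, under a hypothesis introduced there. Ours concern the construction of the ultrametric in Euclidean space. Theorem~\ref{thm:ov} rests on the equivalences of Chen and Williams~\cite{CW19}, which build on Rubinstein~\cite{Rub18}. It does not assume the Exponential Time Hypothesis, whose refutation has been announced (see~\cite{Gas26}), and it holds whatever the status of the OV conjecture.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:high} derives Theorem~\ref{thm:main} from its components. Sections~\ref{sec:kt} and~\ref{sec:heights} compute the spanning tree and the heights. Section~\ref{sec:nn} presents the near neighbor algorithm. Section~\ref{sec:lower} proves the two converses.

\section{Preliminaries}\label{sec:prelim}

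We work on a real RAM that can sample Gaussian variables. Approximation factors and other parameters are constants unless they are defined in terms of the input size. The notation $\Ot$ hides polylogarithmic factors, and \emph{with high probability} means with probability $1-O(1/n)$.

\paragraph{Best ultrametric fit.}
An ultrametric on $X$ is a metric satisfying $\Delta(x,z)\le\max(\Delta(x,y),\Delta(y,z))$. It is output as a rooted tree with heights on its $O(n)$ nodes. The points of $X$ are distinct, and $D^*\ge1$ is the optimal distortion. An ultrametric $\Delta$ is a \emph{$c$-approximation} if
\[
\|x-y\|\le\Delta(x,y)\le cD^*\|x-y\|\qquad\text{for all }x,y\in X.
\]

\paragraph{Dimension.}
For any constant $\eta>0$, a Johnson--Lindenstrauss map~\cite{JL84} brings the dimension to $O(\log n)$ in time $\Ot(nd)$ and, with high probability, multiplies each distance by a factor in $[1,1+\eta]$. A $c$-approximation for the image is then a $c(1+\eta)^2$-approximation for $X$.

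\paragraph{Offline near neighbors.}
The input of $\NN(\gamma)$ is a radius $r$ and two sets $A,B\subset\R^d$ of at most $n$ points. An \emph{answer} to $a\in A$ is a point $b\in B$ with $\|a-b\|\le\gamma r$. Each $a$ that lies within distance $r$ of $B$ must receive an answer with probability at least $1/3$. We say that $\NN(\gamma)$ has \emph{exponent} $\theta\ge1$ if this can be done in expected time $n^\theta\poly(d,\log n)$.

Answers can be checked. By cutting off long runs and repeating logarithmically often, we may therefore assume in our reductions that the time bound is worst-case and that all calls succeed.

\paragraph{Gaussian filters.}
Consider an indexed family of vectors in the unit ball, and a parameter $t>0$. Draw a standard Gaussian vector $g$ and independent standard Gaussians $g_x$, and set $Z_x=\ip{g}{x}+\sqrt{1-\|x\|^2}\,g_x$. The \emph{filter} is the set $F=\{x:Z_x\ge t\}$. Each $Z_x$ is standard normal, and distinct members $x,y$ of the family have covariance $\ip{x}{y}$. Write
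\[
q=e^{-t^2/2},\qquad \rho(s)=\frac{1-s}{1+s},\qquad\text{so that}\quad 1+\rho(s)=\frac2{1+s}.
\]
For fixed $z\in(-1,1)$ and $s\in(0,1)$, and as $t\to\infty$,
\begin{align}
q^{1+o(1)}\le\Pr[x\in F]&\le q,\label{eq:one}\\
\Pr[x,y\in F]&\le q^{1+\rho(z)}&&\text{if }\ip{x}{y}\le z,\label{eq:far}\\
\Pr[x,y\in F]&\ge p_s=q^{1+\rho(s)+o(1)}&&\text{if }\ip{x}{y}\ge s.\label{eq:near}
\end{align}
Inequality~\eqref{eq:far} is the Gaussian tail bound for $Z_x+Z_y$. For~\eqref{eq:near}, Slepian's inequality reduces to covariance exactly $s$, and we take for $p_s$ the minimum of the joint density on $[t,t+1]^2$.

\section{High-level algorithm}\label{sec:high}

We follow the plan of~\cite{FKW95,CKL20}: compute a spanning tree, assign a height to each of its edges, and return the Cartesian tree. We write $|e|$ for the length of an edge $e$, and $P_T(x,y)$ for the path between $x$ and $y$ in a tree $T$.

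\begin{definition}[\cite{CKL20}]
A spanning tree $T$ of $X$ is a \emph{$\gamma$-Kruskal tree} ($\gamma$-KT) if $|e|\le\gamma\|x-y\|$ for all $x,y\in X$ and all $e\in P_T(x,y)$.
\end{definition}

The earlier algorithms use approximate cut weights as heights. The following condition is enough, and it can be met using diameters alone.

\begin{definition}
For $e\in T$, let $K(e)$ be the vertex set of the component containing $e$ in the forest $\{e'\in T:|e'|\le|e|\}$. A function $h$ on the edges of $T$ is an \emph{$\alpha$-height function} if $\diam K(e)\le h(e)\le\alpha D^*|e|$ for all $e$.
\end{definition}

\begin{lemma}\label{lem:frame}
If $T$ is a $\gamma$-KT and $h$ is an $\alpha$-height function, then $\Delta(x,y)=\max_{e\in P_T(x,y)}h(e)$ is a $\gamma\alpha$-approximation of \BUF. Its tree can be built in time $O(n\log n)$.
\end{lemma}
\begin{proof}
The path $P_T(x,z)$ is contained in $P_T(x,y)\cup P_T(y,z)$, so $\Delta$ is an ultrametric. If $e$ is a longest edge of $P_T(x,y)$, then $x,y\in K(e)$, and $\Delta(x,y)\ge h(e)\ge\|x-y\|$. Every edge $e'$ of the path satisfies $h(e')\le\alpha D^*|e'|\le\alpha\gamma D^*\|x-y\|$. The tree is obtained by merging along the edges in order of increasing height.
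\end{proof}

Both ingredients reduce to near neighbor search.

\begin{proposition}\label{prop:kt}
Suppose that $\NN(\gamma)$ has exponent $\theta$ and that $d=O(\log n)$. For every $\gamma'>\gamma$, a $\gamma'$-KT can be computed with high probability in time $\Ot(n^\theta)$.
\end{proposition}

\begin{proposition}\label{prop:heights}
Under the same assumptions, for every $\alpha>\sqrt{2-1/\gamma^2}$, an $\alpha$-height function of a given spanning tree can be computed with high probability in time $\Ot(n^\theta)$.
\end{proposition}

Together with Lemma~\ref{lem:frame} and dimension reduction, they give the first component.

\begin{theorem}\label{thm:reduction}
If $\NN(\gamma)$ has exponent $\theta$, then for every $c>\sqrt{2\gamma^2-1}$ a $c$-approximation of \BUF{} can be computed with high probability in time $\Ot(nd+n^\theta)$.
\end{theorem}

The second component is the following.

\begin{theorem}\label{thm:nn}
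Fix $\gamma>1$ and let $\theta_0=1+1/(2\gamma^2-1)$.
\begin{enumerate}
\item[(a)] For every $\theta>\theta_0$, there is a $\gamma'<\gamma$ such that $\NN(\gamma')$ has exponent $\theta$.
\item[(b)] If $\theta_0>2\omega/3$, the same holds for some $\theta<\theta_0$.
\end{enumerate}
\end{theorem}

Part (a) is known~\cite{AR15}; we obtain it along the way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a) and (b), apply Theorem~\ref{thm:nn} with $\gamma^2=(c^2+1)/2$, so that $\theta_0=1+1/c^2$. Then apply Theorem~\ref{thm:reduction} with $\gamma'$.

For (c), we use the following result~\cite{ACW16}. Given $n$ red and $n$ blue points with integer coordinates in $[0,U)$, a $(1+\epsilon')$-approximate Euclidean nearest blue neighbor of every red point can be found in randomized time
\[
\bigl(dn+n^{2-\Omega(\epsilon'^{1/3}/\log(1/\epsilon'))}\bigr)\poly(\log(nU)).
\]
To apply it to $\NN(\gamma)$ with $\gamma=1+\epsilon/4$, scale so that $r=1$. Sort each coordinate and shorten to $2$ every gap larger than $2$. This preserves the distances below $2$ and keeps the others at least $2$. Rounding to multiples of $\epsilon/(100d)$ gives $U=O(nd/\epsilon)$, and $\epsilon'=\epsilon/8$ suffices. Finally, $\sqrt{2\gamma^2-1}<1+\epsilon$, so Theorem~\ref{thm:reduction} applies.
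\end{proof}

\section{Algorithm for the $\gamma$-Kruskal tree}\label{sec:kt}

As in~\cite{BL25}, we compute a sparse graph in which every pair $x,y$ is joined by a path of edges of length at most $\gamma'\|x-y\|$. A minimum spanning tree of this graph minimizes the longest edge of every path, so it is a $\gamma'$-KT. We first handle one scale by Bor\r{u}vka's method, and then make sure that each point takes part in few scales on average. Both steps are standard for approximate spanning trees; see~\cite{HIM12}.

\begin{lemma}\label{lem:scale}
Given $Y\subseteq X$ and $r>0$, we can compute in time $|Y|^\theta\poly(\log n)$ a set of $|Y|\poly(\log n)$ edges of length at most $\gamma r$ that connects all pairs of $Y$ at distance at most $r$.
\end{lemma}
\begin{proof}
Initially each point is a \emph{live} component. In each round, number the live components in binary. For each bit, call $\NN(\gamma)$ with radius $r$, where $A$ is the union of the live components whose bit is $0$ and $B$ is the union of the other live components. Add all answers as edges. Retire the components that no new edge touches, and merge the others along the new edges.

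If two live components are within distance $r$ of each other, we call the algorithm again with $A$ and $B$ exchanged so that both receive an edge; that is, each bit is processed in both directions. A component is therefore retired only if it is at distance more than $r$ from all other live components. By induction, it is also that far from those retired earlier. The number of live components at least halves in each round, so after $O(\log n)$ rounds all are retired.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kt}]
Choose $\eta\in(0,1/2)$ with $\gamma(1+\eta)(1+2\eta)\le\gamma'$. A \emph{scale} is an integer power of $1+\eta$. Let $\pi(x)=\ip{g}{x}$ for a standard Gaussian vector $g$. With high probability,
\[
n^{-4}\|x-y\|\le|\pi(x)-\pi(y)|\le n\|x-y\|\qquad\text{for all }x,y\in X.
\]
Sort $X$ by $\pi$. A gap between consecutive projections is \emph{active} at scale $r$ if its length lies in $[\eta r/n^5,nr]$. Let $Y_r$ be the set of endpoints of the active gaps. Each gap is active at $O(\log n)$ scales, so $\sum_r|Y_r|=O(n\log n)$. Apply Lemma~\ref{lem:scale} to each nonempty $Y_r$ with radius $(1+2\eta)r$, and take the union of the edge sets. This takes time $\Ot(n^\theta)$.

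We show by induction on $\|x-y\|$ that the required path exists. Let $r$ be the least scale with $r\ge\|x-y\|$, and note that $\eta r<\|x-y\|$. Cut the sorted list into \emph{runs} at all gaps of length at least $\eta r/n^5$. A run has diameter at most $\eta r$, so $x$ and $y$ lie in different runs.

All gaps between $x$ and $y$ have length at most $nr$. Hence the runs of $x$ and $y$ contain points $x',y'\in Y_r$. Since $\|x'-y'\|\le(1+2\eta)r$, these points are joined by edges of length at most $\gamma(1+2\eta)r\le\gamma'\|x-y\|$. The pairs $x,x'$ and $y,y'$ are at distance at most $\eta r$, and the induction hypothesis applies to them.
\end{proof}

\section{Heights via approximate diameters}\label{sec:heights}

An enclosing ball already gives the diameter up to a factor of about $\sqrt2$. Because of this, a near neighbor algorithm with factor $\gamma$ yields the diameter up to the smaller factor $\alpha_0=\sqrt{2-1/\gamma^2}$.

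\begin{lemma}\label{lem:diam}
For every constant $\eta>0$ and every $Y\subseteq X$ with $|Y|\ge2$, we can compute in time $|Y|^\theta\poly(\log n)$ a number $U$ with $\diam Y\le U\le(1+\eta)\alpha_0\diam Y$.
\end{lemma}
\begin{proof}
Compute an enclosing ball whose radius is within a factor $1+\eta$ of the optimum, in time $O(|Y|d/\eta^2)$~\cite{BC03}. Normalize it to be the unit ball, and let $D=\diam Y$. Jung's theorem gives $\sqrt2\le(1+\eta)D$. For $x,y\in Y$, put
\[
a_x=\bigl(x,\sqrt{2-2\|x\|^2},0\bigr),\qquad b_y=\bigl(-y,0,\sqrt{2-2\|y\|^2}\bigr).
\]
The parallelogram law gives $\|a_x-b_y\|^2=4-\|x-y\|^2$.

For $t=\sqrt2,\sqrt2(1+\eta),\sqrt2(1+\eta)^2,\dots$, call $\NN(\gamma)$ on these points with radius $\sqrt{4-t^2}/\gamma$. Stop at the first $t$ for which $t\ge2$ or no answer is returned, and output $U=\alpha_0t$.

An answer at a value $t'$ proves that $D\ge t'$. The final value therefore satisfies $t\le(1+\eta)D$. If $t\ge2$, then $D\le U$. Otherwise there was no answer, so $4-D^2>(4-t^2)/\gamma^2$. As $t^2\ge2$,
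\[
D^2<4(1-\gamma^{-2})+\gamma^{-2}t^2\le(2-\gamma^{-2})t^2=U^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heights}]
Choose $\eta\in(0,1/2)$ with $((1+\eta)\alpha_0+2\eta)(1+\eta)\le\alpha$. For $e\in T$, let $r$ be the least power of $1+\eta$ with $r\ge|e|$. Let $C\supseteq K(e)$ be the component containing $e$ in the forest of the edges of length at most $r$. Let $Y\subseteq C$ consist of the endpoints of the edges of this component that are longer than $\eta r/n$; these include $e$. Apply Lemma~\ref{lem:diam} to $Y$, and set $h(e)=U+2\eta r$.

Each point of $C$ reaches $Y$ by fewer than $n$ edges of length at most $\eta r/n$. Hence $\diam K(e)\le\diam Y+2\eta r\le h(e)$. On the other hand, an optimal ultrametric is at most $D^*r$ on each edge of the component, and so on all pairs of $C$. Thus $\diam Y\le D^*r$, and
\[
h(e)\le((1+\eta)\alpha_0+2\eta)D^*r\le\alpha D^*|e|.
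\]

We make one computation for each pair $(r,C)$. An edge has length in $(\eta r/n,r]$ for $O(\log n)$ values of $r$, so the sets $Y$ have total size $O(n\log n)$. They can be listed by a sweep over the sorted edges with a union--find structure. The total time is $\Ot(n^\theta)$.
\end{proof}

\section{Offline near neighbors below the hashing exponent}\label{sec:nn}

We now prove Theorem~\ref{thm:nn}. It is convenient to work with inner products.

\begin{definition}
Let $s_0<s_1\le1$. The input of $\IP(s_1,s_0)$ consists of two families $A,B$ of vectors in the unit ball. An answer to $a\in A$ is a vector $b\in B$ with $\ip{a}{b}>s_0$. Each $a$ for which some $b\in B$ has $\ip{a}{b}\ge s_1$ must receive an answer with probability at least $1/2$.

The \emph{gap} of the thresholds is $s_1-s_0$, and their \emph{quality} is $(s_1-s_0)/(1-s_0)$. The problem has \emph{cost} $\kappa$ if it can be solved in expected time $(|A|+|B|)|B|^\kappa\poly(d)$.
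\end{definition}

\begin{definition}
Let $0<w<s$. An \emph{$(s,w)$-test with exponent $\theta$} takes two families $A,B$ of at most $m$ vectors in the unit ball, and runs in time $m^\theta\poly(d,\log m)$. With error probability at most $1/m$, it accepts if some pair in $A\times B$ has $\ip{a}{b}\ge s$, and it rejects if all pairs in $A\times B$ have $|\ip{a}{b}|\le w$.
\end{definition}

\paragraph{Overview of the algorithm.}
Matrix multiplication gives a fast test when $w$ is small. A worst-case input may be far from satisfying the condition $|\ip{a}{b}|\le w$. However, we can make this condition hold almost everywhere, by stopping the hashing when the buckets have size $m=n^\mu$ with $\mu$ much smaller than $w$.
\begin{itemize}
\item Pairs with inner product below $-w$ are suppressed by a factor $n^{\Omega(w)}$, which is a large power of $m$.
\item If $s_0=0$, pairs with positive inner product are valid answers, and sampling removes the queries that meet many of them.
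\end{itemize}
This handles $s_0=0$. For general thresholds, we recenter dense caps until $s_0$ is close to $0$ or negative. As long as $s_0$ is noticeably positive, hashing alone is faster than we need.

\begin{lemma}\label{lem:test}
For every $s\in(0,1)$ and $\theta>2\omega/3$, there are $w\in(0,s)$ and an $(s,w)$-test with exponent $\theta$.
\end{lemma}

\begin{proposition}\label{prop:zero}
Let $0<w<s<1$, and suppose that there is an $(s,w)$-test with exponent $\theta\in[1,2]$. If $0<\mu\le\min(w/3,\rho(s)/4)$, then $\IP(s,0)$ has cost $\kappa$ for every
\[
\kappa>\rho(s)-\mu\,(1+\rho(s)-\theta).
\]
\end{proposition}

\begin{proposition}\label{prop:recenter}
Let $0<s'<\sigma<1$, and put $\psi(\sigma)=\sigma+(1-\sigma)\frac{\sigma-s'}{\sigma+s'}$. Suppose that $\IP(s',0)$ has cost $\kappa$, where $\rho(\psi(\sigma))<\kappa\le1$. Then $\IP(s_1,s_0)$ has cost $\kappa$ for all fixed thresholds of quality at least $\sigma$.
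\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Let $s=1-\gamma^{-2}$, so that $\theta_0=1+\rho(s)$. Suppose that we have $s'<\sigma<s$ and $\kappa$ satisfying the hypotheses of Proposition~\ref{prop:recenter}. Choose $\gamma'\in(1,\gamma)$ with $1-\gamma'^{-2}>\sigma$. We claim that $\NN(\gamma')$ has exponent $1+\kappa$.

Scale so that $r=1$, and let $\lambda>0$ be a small constant. We use the random Fourier features of~\cite{RR07}:
\[
\varphi(x)=k^{-1/2}\bigl(\cos\ip{g_j}{x},\sin\ip{g_j}{x}\bigr)_{j\le k},\qquad g_j\sim N(0,2\lambda I).
\]
These are unit vectors, and $\E\ip{\varphi(x)}{\varphi(y)}=e^{-\lambda\|x-y\|^2}$. For a suitable $k=O(\lambda^{-4}\log n)$, Hoeffding's inequality shows that with high probability all inner products are within $\lambda^2$ of their means. It then suffices to solve $\IP(s_1,s_0)$ with $s_1=e^{-\lambda}-\lambda^2$ and $s_0=e^{-\lambda\gamma'^2}+\lambda^2$. As $\lambda\to0$, the quality tends to $1-\gamma'^{-2}>\sigma$. This proves the claim, and it remains to choose $s'$, $\sigma$ and $\kappa$.

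(a) Let $\rho(s)<\kappa\le1$, and take $s'<s$ with $\rho(s')<\kappa$. Exhaustive search is a test with exponent $2$. Proposition~\ref{prop:zero} with a small $\mu$ shows that $\IP(s',0)$ has cost $\kappa$. Any $\sigma\in(s',s)$ works, because $\psi(\sigma)>s'$ and $\rho$ is decreasing.

(b) Choose $\theta_1$ with $2\omega/3<\theta_1<1+\rho(s)$. Lemma~\ref{lem:test} gives an $(s/2,w)$-test with exponent $\theta_1$. It is also an $(s',w)$-test for every $s'\in[s/2,s]$. Let $\mu=\min(w/3,\rho(s)/4)$, which is admissible in Proposition~\ref{prop:zero} for all these $s'$. The quantity
\[
\rho(s')-\mu(1+\rho(s')-\theta_1)
\]
is continuous in $s'$, and is less than $\rho(s)$ at $s'=s$. Fix $s'\in(s/2,s)$ for which it is still less than $\rho(s)$. Since $\psi(s)>s$, some $\sigma\in(s',s)$ has $\psi(\sigma)>s$. Every $\kappa<\rho(s)$ close enough to $\rho(s)$ now satisfies the hypotheses of Proposition~\ref{prop:recenter}.
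\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}

We follow~\cite{Val15,KKK18}, and give the details because we assume nothing about the other pairs in the accepting case. We may assume that $m$ is large and $w$ is small. Put
\[
k=\Bigl\lceil\frac{\ln m}{\ln(1/w)}\Bigr\rceil,\qquad \Lambda=(3/s^2)^k,\qquad \ell=\lceil m^{1/3}\rceil,\qquad r=\lceil32\ell\Lambda\rceil .
\]
Then $w^k\le1/m$ and $\Lambda=O(m^{\ln(3/s^2)/\ln(1/w)})$. In particular $r\le m$.

Define $\phi(x)\in\R^r$ by $\phi(x)_j=r^{-1/2}\prod_{i=1}^k\ip{g_{ji}}{x}$, where the $g_{ji}$ are independent standard Gaussian vectors. Since $\E[\ip{g}{a}^2\ip{g}{b}^2]\le3$, the variable $\ip{\phi(a)}{\phi(b)}$ has mean $\ip{a}{b}^k$ and variance at most $3^k/r$. Let $\phi'$ be an independent copy of $\phi$, and let
\[
K(a,b)=\ip{\phi(a)}{\phi(b)}\,\ip{\phi'(a)}{\phi'(b)}.
\]
Split each of $A$ and $B$ into $O(m^{2/3})$ groups of at most $\ell$ vectors, and give every vector an independent random sign $\varepsilon_x$. For each pair of groups $G\subseteq A$ and $H\subseteq B$, compute
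\[
S_{GH}=\sum_{a\in G,\,b\in H}\varepsilon_a\varepsilon_bK(a,b).
\]
We say that the pair of groups \emph{fires} if $|S_{GH}|\ge s^{2k}/4$.

If all pairs have $|\ip{a}{b}|\le w$, then $\E K(a,b)^2\le(w^{2k}+3^k/r)^2\le4\cdot9^k/r^2$. The products of signs are orthogonal, so $\E S_{GH}^2\le4\ell^29^k/r^2$. By Markov's inequality, a pair of groups fires with probability at most $64\ell^2\Lambda^2/r^2\le1/16$.

Suppose instead that $\ip{a}{b}\ge s$ with $a\in G$ and $b\in H$. By Chebyshev's inequality, each factor of $K(a,b)$ is below $s^k/2$ with probability at most $4\Lambda/r\le1/8$. So $K(a,b)\ge s^{2k}/4$ with probability at least $3/4$. Fix everything except $\varepsilon_a$ and $\varepsilon_b$. The average of $\varepsilon_a\varepsilon_bS_{GH}$ over the four choices of these signs is $K(a,b)$, so at least one choice fires. Hence $(G,H)$ fires with probability at least $3/16$.

Repeat $O(\log m)$ times with the same groups, and accept if some pair of groups fires in more than $1/8$ of the repetitions. By Chernoff bounds the error probability is at most $1/m$.

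Computing the features takes time $O(mrkd)$. For each group, the matrix $\sum_{x\in G}\varepsilon_x\phi(x)\phi'(x)^{\mathsf T}$ is an $r\times\ell\times r$ product. These products take time $\Lambda^2m^{(2+\omega)/3+o(1)}$ in total. The numbers $S_{GH}$ are the entrywise inner products of these matrices. They form one $O(m^{2/3})\times r^2\times O(m^{2/3})$ product, which takes time $\Lambda^2m^{2\omega/3+o(1)}$. As $\omega\ge2$, the total is at most $m^\theta\poly(d,\log m)$ once $w$ is small enough.\qed

\subsection{Proof of Proposition~\ref{prop:zero}}

By cutting $A$ into pieces of size $|B|$, we may assume that $|A|\le|B|=n$. We may also assume that $n$ is large. Write $\rho=\rho(s)$, let $m=\lceil n^\mu\rceil$ and $k=\lceil1/\mu\rceil$, and choose the filter parameter so that $q^k=m/n$. The algorithm has three steps.

\begin{enumerate}
\item \emph{Hash.} Draw $k$ lists of $L_0=\lceil\ln(10k)/p_s\rceil$ independent filters. A \emph{bucket} $v$ is a choice of one filter from each list. Let $A_v$ and $B_v$ be the vectors of $A$ and $B$ that lie in all $k$ chosen filters. A \emph{collision} is a triple $(v,a,b)$ with $a\in A_v$ and $b\in B_v$. It is \emph{positive} if $\ip{a}{b}>0$.
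\item \emph{Sample.} For each $a$ that has a collision, draw $m^3$ of its collisions uniformly and independently. If one is positive, answer $a$ and delete it from all buckets.
\item \emph{Test.} Cut each $A_v$ and each $B_v$ into blocks of size $m$, with at most one smaller block. Run the test on each pair of blocks from the same bucket. If it accepts, examine all pairs of vectors in the two blocks and report the answers found.
\end{enumerate}

\paragraph{Correctness.}
Let $\ip{a}{b}\ge s$. By~\eqref{eq:near}, with probability at least $9/10$ every list has a filter containing both vectors, and then they share a bucket. In that case, either $a$ is answered in Step 2, or the pair of blocks containing $a$ and $b$ is accepted with probability at least $1-1/m$.

\paragraph{Counting collisions.}
The number of buckets is $L=L_0^k=(n/m)^{1+\rho+o(1)}$. The $k$ filters of a bucket are independent, so~\eqref{eq:one} and~\eqref{eq:far} give the following bounds in expectation.
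\begin{itemize}
\item The total size of the buckets is at most $2Lnq^k=2Lm$.
\item There are at most $Ln^2q^{2k}=Lm^2$ collisions that are not positive.
\item The number of collisions with $\ip{a}{b}<-w$ is at most
\[
Ln^2q^{2k/(1-w)}\le Lm^2(m/n)^{2w}=O(L/m).
\]
The last step uses $n^{2w}\ge n^{6\mu}=\Omega(m^6)$ and $w<1$.
\end{itemize}
Now fix the buckets, and suppose that $a$ has $P$ positive collisions and $Q$ others. The expected number of its positive collisions that remain after Step 2 is
\[
P\Bigl(\frac{Q}{P+Q}\Bigr)^{m^3}\le\frac{Q}{m^3},
\]
by Bernoulli's inequality. So at most $L/m$ positive collisions remain in expectation.

\paragraph{Running time.}
We omit factors $\poly(d,\log n)$. Each vector is evaluated against $kL_0$ filters, and its buckets are listed as a Cartesian product. Step 1 thus takes expected time $O(nL_0+Lm)$. In Step 2, a collision is drawn by choosing a bucket of $a$ with probability proportional to $|B_v|$, and then an element of $B_v$. This takes expected time $O(Lm+nm^3)$.

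In Step 3, the number of tests is at most
\[
\sum_v\Bigl(1+\frac{|A_v|+|B_v|}{m}+\frac{|A_v||B_v|}{m^2}\Bigr),
\]
which has expectation $O(L)$. An accepted pair of blocks contains a positive collision, or contains a collision with $\ip{a}{b}<-w$, or is an error of the test. Each collision belongs to only one pair of blocks. So $O(L/m)$ pairs of blocks are accepted in expectation, and examining them takes time $O(Lm)$.

Since $L_0\le n^{2\mu+o(1)}$, the total is $O(Lm^\theta)+n^{1+3\mu+o(1)}$. The first term has exponent
\[
(1-\mu)(1+\rho)+\mu\theta=1+\rho-\mu(1+\rho-\theta).
\]
This is at least $1+(1-\mu)\rho\ge1+3\mu$, because $\theta\ge1$ and $\mu\le\rho/4\le1/4$.\qed

\subsection{Proof of Proposition~\ref{prop:recenter}}\label{sec:recenter}

\paragraph{Constants.}
Choose $\underline\sigma\in(s',\sigma)$ and $\tau\in(0,1/2]$ with $1/\tau$ an integer, such that $\hat s=\psi(\underline\sigma)$ satisfies $\rho(\hat s)<\kappa\rho(\tau)$. This is possible by continuity, since $\rho(0)=1$. Put $\beta=(\underline\sigma-s')/(\underline\sigma+s')$.

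Let $\Gamma=s_1-s_0$ and $\lambda=(1-\tau^2)^{-1/4}>1$, and let $J\ge1$ be an integer with $\Gamma\lambda^J>1$. Choose $\xi>0$, with $\tau/\xi$ an integer, so small that $\chi=1-4\xi/\Gamma$ satisfies $\chi\ge1/\lambda$ and $\sigma\chi^J\ge\underline\sigma$.

For the filters, let $p=\Pr[x\in F]$, $\zeta=q^{1+\rho(\tau)}/p$ and $L=\lceil2/p_{\hat s}\rceil$. By~\eqref{eq:one} and~\eqref{eq:near}, we have $\zeta=q^{\rho(\tau)+o(1)}$ and $Lp=q^{-\rho(\hat s)+o(1)}$. We can therefore fix a constant filter parameter for which $\zeta<1/4$ and
\begin{equation}\label{eq:shrink}
2Lp\,(7\zeta)^\kappa\le1/2.
\end{equation}

The algorithm is recursive. A call has families $A,B$, thresholds $u_0<u_1\le1$, and a \emph{level} $j\le J$. We maintain that its gap is at least $\Gamma\lambda^j$ and that its quality is at least $\sigma\chi^j\ge\underline\sigma$. The first call has level $0$. Calls with $|B|\le1/\zeta$ are solved by exhaustive search.

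\paragraph{Terminal calls.}
Suppose that $u_0\le\beta$. This always holds at level $J$, where the gap exceeds $1$. Map
\[
a\mapsto\frac{(a,\sqrt{|u_0|})}{\sqrt{1+|u_0|}},\qquad b\mapsto\frac{(b,-\operatorname{sgn}(u_0)\sqrt{|u_0|})}{\sqrt{1+|u_0|}}.
\]
The images lie in the unit ball, and an inner product $z$ becomes $(z-u_0)/(1+|u_0|)$. The lower threshold becomes $0$. The upper threshold becomes at least
\[
\underline\sigma\,\frac{1-u_0}{1+|u_0|}\ge\underline\sigma\,\frac{1-\beta}{1+\beta}=s'.
\]
We solve the call with the algorithm for $\IP(s',0)$.

In every other call $u_0>\beta$, and hence $u_1\ge\underline\sigma+\beta(1-\underline\sigma)=\hat s$. Such a call performs the following three operations, with $N=|B|$.

\paragraph{Removing dense caps.}
Start with $B^\circ=B$. For each $x\in A\cup B$ in turn, consider
\[
C_x=\{b\in B^\circ:\ip{x}{b}\ge\tau\}.
\]
Using $O(\log N)$ fresh samples from $B$, distinguish $|C_x|\le\zeta N$ from $|C_x|\ge4\zeta N$ with error probability at most $1/N$. If the outcome is ``large'', compute $C_x$ by a scan. If indeed $|C_x|>\zeta N$, remove $C_x$ from $B^\circ$ and call it a \emph{cap}.

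There are at most $1/\zeta$ caps, and the expected time is $O((|A|+N)d\log N)$. At the end, every $x\in A\cup B$ satisfies
\begin{equation}\label{eq:sparse}
\E\,\bigl|\{b\in B^\circ:\ip{x}{b}\ge\tau\}\bigr|\le4\zeta N+1.
\end{equation}

\paragraph{Recentering a cap.}
For a cap $C_x$, let $e=x/\|x\|$. Slice $A$ and $C_x$ according to the inner product with $e$, rounded toward zero to a multiple of $\xi$ of absolute value at most $1-\xi$. Consider a slice of $A$ with rounded value $y$ and a slice of $C_x$ with rounded value $z$; note that $z\ge\tau$. Define
\[
a'=\frac{a-\ip{a}{e}e}{\sqrt{1-y^2}},\qquad b'=\frac{b-\ip{b}{e}e}{\sqrt{1-z^2}},\qquad \nu=\sqrt{(1-y^2)(1-z^2)}.
\]
These vectors lie in the unit ball, we have $0<\nu\le\lambda^{-2}$, and
\[
|\ip{a}{b}-yz-\nu\ip{a'}{b'}|\le2\xi.
\]
Set $u_1'=(u_1-yz-2\xi)/\nu$ and $u_0'=(u_0-yz+2\xi)/\nu$. Then $\ip{a}{b}\ge u_1$ implies $\ip{a'}{b'}\ge u_1'$, and $\ip{a'}{b'}>u_0'$ implies $\ip{a}{b}>u_0$. If $u_1'>1$, we skip this pair of slices. Otherwise we make a call of level $j+1$ on it, with the new vectors and thresholds.

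The new gap is at least $\chi(u_1-u_0)/\nu\ge\lambda(u_1-u_0)$. By Cauchy--Schwarz $yz+\nu\le1$, so $1-u_0'\le(1-u_0)/\nu$. The quality is thus multiplied by at least $\chi$, and both invariants are preserved.

\paragraph{Filtering the remainder.}
Split $B^\circ$ into two halves. For each half $B'$, draw $L$ independent filters. For each of these filters $F$, make a call of level $j$ on $A\cap F$ and $B'\cap F$ with the same thresholds, unless $B'\cap F$ is empty.

\paragraph{Correctness.}
We use downward induction on the level, and induction on $|B|$ within a level. All answers are valid. Let $\ip{a}{b}\ge u_1$. If $b$ lies in a cap, one of the recentered calls contains the pair, and it answers $a$ with probability at least $1/2$. Otherwise, each of the $L$ filters for the half containing $b$ independently leads to an answer with probability at least $p_{\hat s}/2$. So $a$ is answered with probability at least $1-(1-p_{\hat s}/2)^L>1/2$.

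\paragraph{Running time.}
Give a call the \emph{weight} $W=(|A|+|B|)|B|^\kappa$. Fix $x\in A\cup B$ and a filter $F$, regarded as a subset of $A\cup B$. By~\eqref{eq:far}, a vector $b\ne x$ with $\ip{x}{b}<\tau$ lies in $F$ with probability at most $\zeta$ given that $x\in F$. With~\eqref{eq:sparse}, this gives
\[
\E\bigl[\,|B^\circ\cap F|\bigm|x\in F\,\bigr]\le1+(4\zeta N+1)+\zeta N\le7\zeta N.
\]
The call made for $F$ has weight at most $\sum_{x\in A\cup B}\mathbf 1[x\in F]\,|B^\circ\cap F|^\kappa$. By Jensen's inequality, its expected weight is at most $p(7\zeta)^\kappa W$. By~\eqref{eq:shrink}, the $2L$ calls of the same level have expected total weight at most $W/2$.

A call also makes $O(1)$ calls of the next level, each of weight at most $W$. Its own work is $W\poly(d)$ in expectation, also when it is terminal. The same induction now bounds the expected time of a call of level $j$ by $M_jW\poly(d)$, for constants satisfying $M_j=O(1+M_{j+1})+M_j/2$. Since $J$ is a constant, so is $M_0$.\qed

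\section{Lower bounds}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lb}}

We use the light bulb problem in polylogarithmic dimension. The input consists of vectors $x_0,\dots,x_{n-1}\in\{\pm1\}^d$, where $d=\ell^6$ and $\ell=\lceil\log_2n\rceil$. They are uniform and independent, except for one unknown pair $x_i,x_j$ whose coordinates agree independently with probability $(1+s)/2$. The pair must be found with probability $1-o(1)$.

The idea is that a good ultrametric must keep a hidden close pair together and must separate a hidden far pair. By flipping signs, we can make the planted pair either one.

\paragraph{Trials.}
The assumption on $s$ lets us fix $h$ with $c\sqrt{2-2s}<h<\sqrt{2+2s}$. A \emph{trial} with sign pattern $\varepsilon\in\{\pm1\}^n$ takes $\ell^2$ fresh coordinates of the vectors $\varepsilon_kx_k$ and scales them to unit length. It runs the \BUF{} algorithm on them in random order, and returns the partition into the classes of the equivalence relation $\Delta\le h$.

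The trial is \emph{even} if $\varepsilon_i=\varepsilon_j$, and \emph{odd} otherwise. With high probability, the planted pair is at distance $\sqrt{2-2s}+o(1)$ in an even trial and $\sqrt{2+2s}+o(1)$ in an odd trial, and all other distances are $\sqrt2+o(1)$.

In an even trial $D^*=1+o(1)$, as is seen by merging the planted pair first and then all points at once. So $i$ and $j$ lie in the same class. In an odd trial they lie in different classes, because $\Delta$ dominates the distance.

Call a trial \emph{giant} if some class has at least $0.99n$ elements. Let $p_+$ and $p_-$ be the probabilities that an even trial and an odd trial are giant. By symmetry they do not depend on $i,j$ or the pattern, and the $n-2$ unplanted indices are exchangeable in every trial. Trials are independent given $i$ and $j$.

We use $\ell+1$ patterns: the all-plus pattern and, for each bit position, the pattern given by that bit of the index. We run $M=\ell^2$ trials with each. All the statements below hold with probability $1-o(1)$, by Chernoff and union bounds.

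\paragraph{Case 1: $p_+\le2/3$.}
Consider the all-plus pattern. By exchangeability, each trial separates two given unplanted indices with probability $\Omega(1)$. So the common refinement of the $M$ partitions separates all unplanted indices. Its classes have size at most $3$, and one of them contains $i$ and $j$. The pairs inside classes of size at most $3$ are our candidates.

\paragraph{Case 2: $p_-\ge1/3$.}
Give an index one point for each giant trial in which it lies outside the large class. Consider a bit at which $i$ and $j$ differ. At least $M/4$ of its trials are giant, and in each of these $i$ or $j$ scores. So one of them has at least $M/8$ points. An unplanted index scores with probability at most $0.011$ per trial, and so has fewer than $M/8$ points. For each pattern, we take an index with the highest score, and all pairs containing it are candidates.

\paragraph{Case 3: $p_+>2/3$ and $p_-<1/3$.}
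Most of the trials of a bit pattern are giant if and only if $i$ and $j$ agree at that bit. This reveals the bitwise sum $i\oplus j$. The at most $n$ pairs with this sum are candidates.

\medskip
One of the three cases holds. We generate the candidates for all three, $\Ot(n)$ pairs in total, and output the one with the largest inner product. The total time is $\Ot(n^\theta)$.\qed

\subsection{Proof of Theorem~\ref{thm:ov}}

Chen and Williams~\cite{CW19} prove that the following are equivalent, for randomized algorithms and $n$ Euclidean points in dimension $n^{o(1)}$.
\begin{enumerate}
\item[(i)] The OV conjecture is false.
\item[(ii)] There is a $\delta>0$ such that, for every $\epsilon>0$, the distance of the closest red--blue pair can be $(1+\epsilon)$-approximated in time $O(n^{2-\delta})$.
\item[(iii)] The same holds for the diameter.
\end{enumerate}

\paragraph{From closest pair to \BUF.}
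Assume (ii), with $\delta\le1$. We solve $\NN(1+\epsilon)$ in dimension $O(\log n)$, to which the general case reduces with an arbitrarily small loss in the factor. Cut $A$ and $B$ into blocks of size $g=\lceil n^{1/3}\rceil$. For each pair of blocks, compute an estimate between the closest distance and $1+\epsilon$ times that distance, amplified by taking medians. If the estimate is at most $(1+\epsilon)r$, examine all pairs in the two blocks and delete the queries that are answered.

Every query within distance $r$ of $B$ is answered in this way. Each examination deletes a query, so the time is
\[
\Ot\bigl((n/g)^2g^{2-\delta}+ng^2\bigr)=\Ot(n^{2-\delta/3}).
\]
Since $\epsilon$ is arbitrary, Theorem~\ref{thm:reduction} gives every approximation factor above $1$ with this exponent.

\paragraph{From \BUF{} to the diameter.}
Let $P$ be a set of $n$ points with diameter $D>0$. Fix $p_0\in P$, and let $R=\max_{p\in P}\|p-p_0\|\le D$. For a large integer constant $k$, form the family of points
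\[
p_0+\frac{i}{k^2}(p-p_0),\qquad p\in P,\quad 0\le i\le k^2.
\]
Give each member its own new coordinate, with value $R/(k\sqrt2)$, and let $\lambda=\sqrt{1+k^{-2}}$.

All distances in the resulting set lie in $[R/k,\lambda D]$. An ultrametric with a single height therefore shows that $D^*\le\lambda kD/R$. The set is connected by edges of length at most $\lambda R/k$, and its diameter is at least $D$. By the ultrametric inequality, the largest value $H$ of any $c$-approximation satisfies
\[
D\le H\le cD^*\lambda R/k\le c\lambda^2D.
\]
There are $O(n)$ points, each with at most $d+1$ nonzero coordinates. So we can reduce the dimension to $O(\log n)$ in time $\Ot(nd)$ before calling the algorithm. The factor $c\lambda^2$ can be made arbitrarily close to $1$, which proves (iii).\qed

\end{document}
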